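\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tmix}{T_{\rm mix}}

\begin{document}

\title{Near-Linear Mixing of Glauber Dynamics for the Hard-core Model\\ on Planar and Other Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Glauber dynamics for the Hard-core model on $n$-vertex graphs all of whose subgraphs have average degree at most $2k$. The maximum degree is unrestricted. We prove that the mixing time is $O(n\log^2 n)$ for every fixed fugacity $\lambda<1/(4k-1)$.

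In particular, this holds on all planar graphs for $\lambda<1/11$. The best earlier bound for planar graphs, due to Guo and Zhang (2026), is $O(n^2)$ for $\lambda\le 1/1443$.

The result comes from a theorem that holds at every fugacity: on these graphs, complete spectral independence alone implies near-linear mixing. The difficulty is that the usual entropy inequalities fail by a polynomial factor, already on a star. We show that they fail only because of small sets of occupied vertices that are very unlikely in equilibrium, and that the dynamics cannot sustain such sets.
\end{abstract}

\section{Introduction}

The Hard-core model with fugacity $\lambda>0$ gives each independent set $S$ of a graph a probability proportional to $\lambda^{|S|}$. The standard way to sample from it is \emph{Glauber dynamics}, which resamples one random vertex at a time.

In terms of the maximum degree $\Delta$, the behaviour of this chain is well understood. Below the tree uniqueness threshold, which is about $e/\Delta$, it mixes in $O(n\log n)$ steps \cite{ALO20,CLV21,CFYZ22,CE22}. Above the threshold it can take exponential time \cite{MWW09,GSV16}.

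Many natural graphs are sparse but have a few vertices of large degree, and for them one would like the \emph{average} degree to decide the matter. For the random graph $G(n,d/n)$, Efthymiou and Feng \cite{EF23}, building on \cite{BGGS22}, proved $n^{1+o(1)}$ mixing for $\lambda<d^d/(d-1)^{d+1}$. Their idea is that large degrees need not harm \emph{complete spectral independence}, because a vertex with many available neighbours is itself seldom available. They turn complete spectral independence into an entropy inequality, at a price exponential in $\Delta$. This price is affordable in $G(n,d/n)$, where $\Delta=o(\log n)$.

We ask the corresponding question for \emph{worst-case} sparse graphs, such as planar graphs, where $\Delta$ can be $n-1$. Does Glauber dynamics mix in near-linear time at a fugacity that depends only on the density?

Earlier results either restrict the degree or lose a factor of $n$. On planar graphs, Hayes \cite{Hay06} obtained fast mixing for $\lambda=O(1/\sqrt\Delta)$. For bounded treewidth the mixing time is polynomial \cite{EpF23}. On arbitrary trees the relaxation time is $O(n)$ for $\lambda=1$ \cite{EHSV23}, and more generally for $\lambda<e^2$ \cite{CYYZ25}. Recently Guo and Zhang \cite{GZ26} proved relaxation time $O(n)$ on all planar graphs for $\lambda\le1/1443$. Some restriction on $\lambda$ is needed there, since approximate counting on planar graphs is hard for $\lambda>312$ \cite{GJM15}. A relaxation time of $O(n)$ yields mixing time $O(n^2)$. We know of no earlier subquadratic bound for the class of planar graphs at any fixed $\lambda>0$.

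We answer the question affirmatively, for every class of graphs whose subgraphs have bounded average degree. As in \cite{EF23}, the input to the argument is complete spectral independence. The new part is a passage from this input to entropy decay that does not involve the maximum degree at all.

\section{Results}

Let $G=(V,E)$ be a simple graph with $n\ge3$ vertices, and let $\Omega$ be the family of its independent sets. For $U\subseteq V$, write $Z(U)=\sum_{S\in\Omega,\,S\subseteq U}\lambda^{|S|}$ and let $\mu_U$ be the Hard-core model on $G[U]$. Put $\mu=\mu_V$, so that $\mu(S)=\lambda^{|S|}/Z(V)$.

One step of Glauber dynamics from $S$ is as follows.
\begin{enumerate}
\item Pick a uniformly random vertex $v$, and remove it from $S$ if it is present.
\item If no neighbour of $v$ lies in $S$, insert $v$ with probability $\lambda/(1+\lambda)$.
\end{enumerate}
Let $P$ be the transition matrix. The mixing time $\Tmix$ is the least $t$ such that $\|P^t(S,\cdot)-\mu\|_{\rm TV}\le 1/(2e)$ for every $S\in\Omega$.

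\subsection{Mixing Time for Sparse Graphs}

Call $G$ \emph{$k$-orientable} if its edges can be directed so that all out-degrees are at most $k$. Equivalently, every subgraph has average degree at most $2k$ \cite{Hak65}. Graphs of degeneracy, arboricity or treewidth at most $k$ are $k$-orientable. Planar graphs are $3$-orientable, and each proper minor-closed class is $k$-orientable for some $k$.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$ and every $0<\lambda<1/(4k-1)$, there is a constant $C=C(k,\lambda)$ such that on every $k$-orientable graph with $n$ vertices,
\[
\Tmix\le C\, n\log^2 n .
\]
\end{theorem}

\begin{corollary}
For fixed $\lambda<1/11$, Glauber dynamics mixes in $O(n\log^2n)$ steps on every planar graph.
\end{corollary}

The order $1/k$ of the fugacity is optimal, because $2k$-regular graphs are $k$-orientable and can mix exponentially slowly beyond $(1+o(1))e/(2k)$ \cite{MWW09,GSV16}. The mixing time is optimal up to one factor of $\log n$, as the edgeless graph shows. We do not know whether this factor can be removed, and we do not claim that the constant $4$ is sharp.

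The theorem gives a sampler that runs in near-linear time. Fix a degeneracy order, in which every vertex has at most $2k$ later neighbours. If each vertex keeps a count of its occupied earlier neighbours, then a step takes $O(k)$ operations.

\subsection{Extension to Larger Fugacities}

For $y\in[0,\infty)^V$, let $\mu^y$ be the Hard-core model in which vertex $v$ has fugacity $y_v$.

\begin{definition}[Complete Spectral Independence]\label{def:csi}
Let $\eta\ge1$. The graph $G$ is \emph{$\eta$-completely spectrally independent at $\lambda$} if, for all $y\in[0,\lambda]^V$ and $a\in\mathbb R^V$,
\[
\Var_{\mu^y}\Big(\sum_{v\in S}a_v\Big)\le\eta\sum_{v\in V}a_v^2\,\mu^y(v\in S).
\]
\end{definition}

This is a covariance form of the notion used in \cite{CFYZ22,EF23}, and their version implies it. Pinnings are covered by setting some $y_v$ to zero. Theorem~\ref{thm:main} combines the next two results, the first of which places no restriction on $\lambda$.

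\begin{theorem}\label{thm:boost}
For all $k\ge 1$, $\lambda>0$ and $\eta\ge1$, there is $C=C(k,\lambda,\eta)$ with the following property. If $G$ is $k$-orientable and $\eta$-completely spectrally independent at $\lambda$, then $\Tmix\le Cn\log^2n$.
\end{theorem}

\begin{theorem}\label{thm:csi}
If $G$ is $k$-orientable and $\gamma=k\lambda/(1+\lambda)<1/4$, then $G$ is $(1-2\sqrt\gamma)^{-1}$-completely spectrally independent at $\lambda$.
\end{theorem}

Theorem~\ref{thm:csi} is proved in Section~\ref{sec:csi}, independently of the other results. Outside that section we assume the hypotheses of Theorem~\ref{thm:boost}. The letter $C$ and the $O(\cdot)$ notation refer to constants that depend only on $k,\lambda,\eta$. We make no attempt to keep them small.

\subsubsection*{Notation}
For $R\subseteq V$, let $N[R]$ consist of $R$ and its neighbours, and let $N(R)=N[R]\setminus R$. A vertex $v$ is \emph{free} in $S$ if $S\cap N[v]=\emptyset$. We write $S\pm v$ for adding or removing $v$. Set $D_vf(S)=f(S+v)-f(S)$ if $v$ is free in $S$, and $D_vf(S)=0$ otherwise. The Dirichlet form is
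\[
\cE(f)=\lambda\sum_{v}\E_\mu[(D_vf)^2],
\]
and $\|f\|^2=\E_\mu f^2$. For a distribution $\nu$ with density $f=\nu/\mu$, put
\[
H(\nu)=\E_\nu\log f,\qquad I(\nu)=\cE(\sqrt f).
\]
We use repeatedly that $\sum_{R\subseteq V}n^{-|R|}\le e$, and that by Jensen's inequality every $Y:\Omega\to(0,\infty)$ satisfies
\begin{equation}\label{eq:jensen}
\E_\nu\log Y\le H(\nu)+\log\E_\mu Y .
\end{equation}

\subsection{Entropy Dissipation for Rapid Mixing}

We work mostly in continuous time. Each vertex has an independent \emph{death clock} of rate $1$, which vacates it, and \emph{birth clock} of rate $\lambda$, which occupies it if it is free. The generator is $L=(1+\lambda)n(P-\mathrm{Id})$. It is reversible with respect to $\mu$, and its Dirichlet form is $\cE$.

Let $\nu_t$ be the law at time $t$, and write $H(t)=H(\nu_t)$ and $I(t)=I(\nu_t)$. The function $H$ is non-increasing. The standard inequality $-H'(t)\ge4I(t)$ gives $\int_t^\infty I\le H(t)/4$.

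\begin{theorem}[Entropy Dissipation]\label{thm:diss}
For every initial distribution and every $t\ge0$,
\[
H(t)\le C\big(I(t)+I(t+1)+1\big)\log n+C\big(H(t)-H(t+1)\big).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:boost}]
Integrate Theorem~\ref{thm:diss} over $[t,t+\tau]$. Since $H$ is non-increasing,
\[
\tau H(t+\tau)\le C\big(H(t)/2+\tau\big)\log n+CH(t).
\]
With $\tau=4C\log n$ this gives $H(t+\tau)\le H(t)/2+C\log n$. Also $H(0)\le\max_S\log(1/\mu(S))=O(n)$. Hence, from any start, $H(T)=O(\log n)$ for some $T=O(\log^2n)$.

Proposition~\ref{prop:fk} below shows that the spectral gap of $L$ is bounded below by a constant. Lemma~\ref{lem:discrete} in the Appendix then gives $\Tmix=O(nT+n\log n)$.
\end{proof}

\section{Our Approach \& Contributions}

\subsection{The Failure of the Standard Entropy Inequalities}

Near-linear mixing is usually proved through approximate tensorisation of entropy, as in \cite{CLV21,EF23}, or through a log-Sobolev inequality. Neither route is open here.

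Take the star on $n$ vertices, and let $\nu$ be the point mass on the configuration in which the centre is occupied. Then $H(\nu)=\Theta(n)$. However, $I(\nu)=1$, and the single-site conditional entropies sum to $\log(1+1/\lambda)$. So both inequalities lose a factor of order $n$. The modified log-Sobolev inequality loses a factor of order at least $n/\log n$. To see this, take a density proportional to $1$ at the centre and to $n^{-2(j+1)}$ at each set of $j\ge0$ leaves.

\subsection{Heavy Sets and the Decomposition of Entropy}

In this example, one occupied vertex explains all of the entropy. Our first step shows that this is the only possible obstruction. For $R\in\Omega$, define
\[
\cost(R)=-\log\mu(R\subseteq S)=\log Z(V)-\log Z(V\setminus N[R])-|R|\log\lambda .
\]

\begin{theorem}[Decomposition]\label{thm:dec}
For every $\xi\in(0,1)$ there is $C_\xi=C_\xi(k,\lambda,\eta)$ such that the following holds. For every distribution $\nu$ on $\Omega$, there is a map $R:\Omega\to\Omega$ with $R(S)\subseteq S$ such that
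\begin{align*}
H(\nu)-\E_\nu\cost(R)&\le\xi H(\nu)+C_\xi\big(I(\nu)+1\big)\log n,\\
(\log n)\,\E_\nu|R|&\le\xi\big(H(\nu)+1\big).
\end{align*}
\end{theorem}

We call $R(S)$ the \emph{heavy set} of $S$. Informally, a distribution that dissipates little entropy resembles $\mu$ conditioned on a small heavy set being occupied. Theorem~\ref{thm:dec} replaces the marginal stability assumption of \cite{CFYZ22,EF23}.

\subsection{Heavy Sets Do Not Persist}

A heavy vertex dies at rate $1$, but it can be replaced by another vertex with the same neighbours. So we follow the vertices that the heavy set blocks. Each of them has at most $k$ out-neighbours. With constant probability, all of these are vacant one time unit later.

If the released vertices carry much weight, many of them become occupied. Run backwards in time, this is a very unlikely event, since many occupied vertices have to die at once. Such an asymmetry between the two directions of time forces the entropy to drop.

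The weight of the released vertices is measured as follows. For disjoint $A,U\subseteq V$, let
\[
\gain(U\mid A)=\log Z(A\cup U)-\log Z(A)\ \ge 0 .
\]
Put $\beta=\log(1+\lambda)/(2k+1)$ and $s_0=\beta/(2\lambda)\le1/2$.

\begin{lemma}\label{lem:gain}
Let $A,U,U'\subseteq V$ be pairwise disjoint.
\begin{enumerate}
\item[(a)] $\gain(U\cup U'\mid A)\le s_0^{-\eta}\big(\gain(U\mid A)+\gain(U'\mid A)\big)$.
\item[(b)] $\E_{\mu_{A\cup U}}\big[s_0^{|S\cap U|}\big]\le\exp\big(-\gain(U\mid A)/2\big)$.
\item[(c)] If a random set $B\subseteq U$ contains each $w\in U$ with probability at least $\delta\in(0,1]$, then $\E\,\gain(B\mid A)\ge(\delta\beta/\lambda)^\eta\,\gain(U\mid A)$.
\end{enumerate}
\end{lemma}

\subsection{Relation to Earlier Techniques}

Theorem~\ref{thm:dec}, Lemma~\ref{lem:gain} and the time-reversal argument are the contributions of this paper. The supporting tools have earlier sources.

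The thinning process of Section~\ref{sec:fk} is the down step of the field dynamics \cite{CFYZ21}. Its analysis by covariance bounds goes back to \cite{CE22,CCCYZ25}. Miao and Yin \cite{MY26} recently proved near-linear mixing for matchings on all graphs. As we understand it, they derive a log-Sobolev inequality from such covariance bounds and a lower bound on the marginals. Proposition~\ref{prop:fk} is in the same spirit, and we claim no priority for that step. In our setting the marginals can be exponentially small.

Monotonicity of a Rayleigh quotient is the log-convexity method of Agmon and Nirenberg \cite{AN67}, and the slicing in Section~\ref{sec:dec} follows \cite{BCLS95}. The Bochner identity in the Appendix is the one used in \cite{BCDP06,KKO13,GJMPPS26}, written for general vector fields. Local estimates on stars also underlie \cite{GZ26} and the work of Chen and Liu on colourings \cite{CL26}.

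\section{Entropy Dissipation from Heavy Sets}

\subsection{Proof of Theorem~\ref{thm:diss}}

Let $X_0$ and $X_1$ be the states of the chain at times $t$ and $t+1$. For $i\in\{0,1\}$, let $f_i$ be the density of $X_i$, and put $H_i=H(t+i)$ and $I_i=I(t+i)$.

Fix $\xi\in(0,1)$, to be chosen at the end. Apply Theorem~\ref{thm:dec} to the law of $X_i$, and let $R_i\subseteq X_i$ be the resulting heavy set. Set
\[
\err=\xi(H_0+1)+C_\xi(I_0+I_1+1)\log n+(H_0-H_1)+1 .
\]
Since $H_1\le H_0$, we have for $i\in\{0,1\}$
\begin{equation}\label{eq:err}
H_i-\E\,\cost(R_i)\le\err,\qquad(\log n)\,\E|R_i|\le\err .
\end{equation}
The constants $C$ below do not depend on $\xi$. Define the pairwise disjoint random sets
\[
A=V\setminus(N[R_0]\cup N[R_1]),\qquad U_i=N[R_{1-i}]\setminus N[R_i].
\]
Then $V\setminus N[R_i]=A\cup U_i$.

\medskip\noindent\emph{Step 1: $X_i$ has few vertices in $U_i$.}
Let $Q=e^{L}$ be the time-one transition matrix, and let $\rho=(1-1/e)^{-1}$. Suppose the chain starts at $x$ and contains $R$ one time unit later. Then the death clock of every vertex in $x\cap N(R)$ has rung, and this has probability $\rho^{-|x\cap N(R)|}$. So the function
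\[
Y(x,x')=\sum_{R\subseteq x'}n^{-|R|}\rho^{|x\cap N(R)|}
\]
satisfies $\sum_{x'}Q(x,x')Y(x,x')\le e$ for every $x$. In particular, $\E\,Y(X_0,X_1)\le e$.

By reversibility, the pair $(X_0,X_1)$ equals $(x,x')$ with probability $f_0(x)\mu(x')Q(x',x)$. Hence
\[
\E\Big[Y(X_1,X_0)\frac{f_1(X_1)}{f_0(X_0)}\Big]\le\sum_{x'}\mu(x')f_1(x')\sum_xQ(x',x)Y(x',x)\le e .
\]
Apply Jensen's inequality to both bounds, keeping only the terms $R=R_1$ and $R=R_0$ respectively. This gives
\begin{align*}
(\log\rho)\,\E|X_0\cap N(R_1)|&\le(\log n)\,\E|R_1|+1,\\
(\log\rho)\,\E|X_1\cap N(R_0)|&\le(\log n)\,\E|R_0|+1+H_0-H_1 .
\end{align*}
Since $U_i\subseteq R_{1-i}\cup N(R_{1-i})$, it follows from \eqref{eq:err} that
\begin{equation}\label{eq:step1}
\E|X_i\cap U_i|\le C\,\err\qquad(i=0,1).
\end{equation}

\medskip\noindent\emph{Step 2: the sets $U_i$ have small gain.}
For $R,R'\in\Omega$, write $U_{R,R'}=N[R']\setminus N[R]$ and
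\[
G_{R,R'}=\gain\big(U_{R,R'}\ \big|\ V\setminus(N[R]\cup N[R'])\big).
\]
Define
\[
Y'(S)=\sum_{R\subseteq S}\ \sum_{R'\in\Omega}n^{-|R|-|R'|}\,\exp\big(\cost(R)+G_{R,R'}/2\big)\,s_0^{|S\cap U_{R,R'}|}.
\]
Under $\mu$, the event $R\subseteq S$ has probability $e^{-\cost(R)}$. Given this event, $S\setminus R$ has law $\mu_{V\setminus N[R]}$. So Lemma~\ref{lem:gain}(b) gives $\E_\mu Y'\le e^2$.

Apply \eqref{eq:jensen} to the law of $X_i$, and keep only the term $(R,R')=(R_i,R_{1-i})$ of $Y'(X_i)$. We obtain
\[
\tfrac12\E\,\gain(U_i\mid A)\le H_i-\E\,\cost(R_i)+\log(1/s_0)\,\E|X_i\cap U_i|+(\log n)\,\E\big(|R_0|+|R_1|\big)+2 .
\]
By \eqref{eq:err} and \eqref{eq:step1}, the right-hand side is at most $C\,\err$. Monotonicity of $Z$ and Lemma~\ref{lem:gain}(a) now give
\begin{equation}\label{eq:step2}
\E\,\gain(U_1\mid A\cup U_0)\le\E\,\gain(U_0\cup U_1\mid A)\le C\,\err .
\end{equation}

\medskip\noindent\emph{Step 3: the heavy set has small cost.}
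Fix an orientation with out-degrees at most $k$. Let $B$ be the set of $w\in N[R_0]$ that have no out-neighbour in $X_1$.

A vertex is vacant in $X_1$ if its death clock rings during $[t,t+1]$ and its birth clock does not. These events are independent of each other and of $X_0$. So, given $X_0$, each $w\in N[R_0]$ lies in $B$ with probability at least $\delta=((1-1/e)e^{-\lambda})^k$. The sets $N[R_0]$ and $A\cup U_0=V\setminus N[R_0]$ are determined by $X_0$. Applying Lemma~\ref{lem:gain}(c) conditionally on $X_0$ yields
\begin{equation}\label{eq:step3}
\E\,\gain\big(N[R_0]\mid A\cup U_0\big)\le C\,\E\,\gain(B\mid A\cup U_0).
\end{equation}

A vertex of $B\setminus U_1$ lies in $N[R_1]$ and has no out-neighbour in $R_1$. It therefore belongs to $R_1$ or is an out-neighbour of a vertex of $R_1$. Thus $|B\setminus U_1|\le(k+1)|R_1|$. Adding one vertex multiplies $Z$ by at most $1+\lambda$, so
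\[
\gain(B\mid A\cup U_0)\le\gain(U_1\mid A\cup U_0)+(k+1)|R_1|\log(1+\lambda).
\]
Finally, $\cost(R_0)=\gain(N[R_0]\mid A\cup U_0)-|R_0|\log\lambda$. Combining these facts with \eqref{eq:err}, \eqref{eq:step2} and \eqref{eq:step3} gives $\E\,\cost(R_0)\le C\,\err$.

By \eqref{eq:err} again, $H_0\le(C+1)\,\err$. Choose $\xi=1/(2C+2)$ and move the term $(C+1)\xi H_0=H_0/2$ to the left-hand side. This proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:gain}}

For $z\in[0,\infty)^{V\setminus A}$, define
\[
\Gamma(z)=\log\E_{S\sim\mu_A}\exp\Big(\sum_{w\in V\setminus(A\cup N(S))}z_w\Big).
\]
This function is convex and non-decreasing, and $\Gamma(0)=0$. We claim that for every $U\subseteq V\setminus A$ and $s\in(0,1]$,
\begin{equation}\label{eq:sandwich}
\Gamma(\beta\one_U)\le\gain(U\mid A)\le s^{-\eta}\,\Gamma(s\lambda\one_U).
\end{equation}

Every subgraph of $G$ has a vertex of degree at most $2k$, so $G$ is $(2k+1)$-colourable. Hence $Z(F)\ge e^{\beta|F|}$ for every $F\subseteq V$. Since $\gain(U\mid A)=\log\E_{\mu_A}Z(U\setminus N(S))$, the first inequality follows.

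For the second, give fugacity $\lambda$ to $A$, fugacity $s\lambda$ to $U$, and fugacity $0$ to all other vertices. Let $\psi(s)$ be the logarithm of the resulting partition function, minus $\log Z(A)$. Then $\psi(0)=0$, $\psi(1)=\gain(U\mid A)$ and $\psi(s)\le\Gamma(s\lambda\one_U)$.

The function $M(s)=s\psi'(s)$ is the mean of $|S\cap U|$, and $sM'(s)$ is its variance. Definition~\ref{def:csi} gives $sM'(s)\le\eta M(s)$. Therefore $M(sx)\ge s^\eta M(x)$ for $x\in(0,1]$, and
\[
\psi(s)=\int_0^1M(sx)\,\frac{dx}{x}\ge s^\eta\psi(1).
\]
This proves \eqref{eq:sandwich}.

For (a), use \eqref{eq:sandwich} with $s=s_0$ and the convexity bound
$\Gamma(\tfrac\beta2\one_{U\cup U'})\le\tfrac12\Gamma(\beta\one_U)+\tfrac12\Gamma(\beta\one_{U'})$.

For (b), the expectation equals $e^{\psi(s_0)-\psi(1)}$, and
$\psi(s_0)\le\Gamma(\tfrac\beta2\one_U)\le\tfrac12\Gamma(\beta\one_U)\le\tfrac12\psi(1)$.

For (c), Jensen's inequality gives $\E\,\gain(B\mid A)\ge\E\,\Gamma(\beta\one_B)\ge\Gamma(\delta\beta\one_U)$. Now use \eqref{eq:sandwich} with $s=\delta\beta/\lambda$. \qed

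\section{Proof of Theorem~\ref{thm:dec} -- Decomposition of Entropy}\label{sec:dec}

For $K\ge\log n$, let
\[
W_K(S)=\max_{R\subseteq S}\big(\cost(R)-K|R|\big)\ \ge0,
\]
and let $R_K(S)$ be a maximiser. The next result says that an unlikely set of configurations is left quickly, unless its members contain costly subsets. It is proved in Section~\ref{sec:fk}.

\begin{proposition}\label{prop:fk}
There is $\Lambda=\Lambda(k,\lambda,\eta)\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] $\Var_\mu(g)\le\Lambda^2\cE(g)$ for all $g:\Omega\to\mathbb R$.
\item[(b)] Let $K\ge\log n$. Suppose that $g\ge0$ vanishes outside a non-empty set $\cB\subseteq\Omega$, and that $W_K\le h$ on $\cB$. Then
\[
2\Lambda K\,\cE(g)\ge\Big(\log\frac1{\mu(\cB)}-h-2\Big)\|g\|^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Write $f=\nu/\mu$, $g=\sqrt f$, $H=H(\nu)$ and $I=I(\nu)$.

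\medskip\noindent\emph{Choice of $K$.}
Let $J=\lceil128\Lambda/\xi^2\rceil$ and $K_i=2^i\log n$. We have $\E_\mu e^{W_{K_0}}\le\sum_Rn^{-|R|}\le e$, so \eqref{eq:jensen} gives $\E_\nu W_{K_0}\le H+1$. Using $R_{K_i}$ as a candidate in the definition of $W_{K_{i-1}}$ shows that
\[
W_{K_{i-1}}-W_{K_i}\ge\tfrac12K_i|R_{K_i}| .
\]
Sum over $1\le i\le J$. For some $K\in\{K_1,\dots,K_J\}$, the map $R=R_K$ then satisfies
\begin{equation}\label{eq:pigeon}
K\,\E_\nu|R|\le2(H+1)/J .
\end{equation}
This implies the second assertion of the theorem. Write $W=W_K$.

\medskip\noindent\emph{Slicing.}
For integers $j\ge0$, put
\[
g_j=\min\{(g-2^j)_+,\,2^j\},\qquad\phi_j=\one\{W\le(1-\xi)j\log4\}.
\]
The $g_j$ are non-decreasing functions of $g$, and their sum is $(g-1)_+$. Hence $\sum_jg_j^2\le f$ and $\sum_j\cE(g_j)\le I$.

If $v$ is free in $S$, then
\[
D_v(g_j\phi_j)(S)=\phi_j(S)D_vg_j(S)+g_j(S+v)D_v\phi_j(S).
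\]
Moreover, $W(S-v)=W(S)$ for every $v\in S\setminus R(S)$. Using $\lambda\mu(S)=\mu(S+v)$, we get
\[
\cE(g_j\phi_j)\le2\cE(g_j)+2\,\E_\mu\big[g_j^2\,|R|\big],
\qquad\text{so}\qquad
\sum_j\cE(g_j\phi_j)\le2I+2\,\E_\nu|R| .
\]
By Markov's inequality, the support of $g_j\phi_j$ has measure at most $4^{-j}$. Apply Proposition~\ref{prop:fk}(b) to each non-zero $g_j\phi_j$, with $h=(1-\xi)j\log4$, and sum over $j$:
\begin{equation}\label{eq:slices}
\xi\sum_j(j\log4)\,\|g_j\phi_j\|^2\le4\Lambda K\big(I+\E_\nu|R|\big)+2 .
\end{equation}

\medskip\noindent\emph{Conclusion.}
If $f(S)<4$, then $\log f-W\le3$ at $S$. Otherwise, choose $j\ge0$ with $4^{j+1}\le f(S)<4^{j+2}$. Then $g_j^2=4^j\ge f/16$ and $\log f\le j\log4+3$ at $S$. There are two cases.
\begin{itemize}
\item If $\phi_j(S)=0$, then $\log f-W\le\xi\log f+3$.
\item If $\phi_j(S)=1$, then $f\cdot(\log f-W)\le3f+16(j\log4)(g_j\phi_j)^2$.
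\end{itemize}
Take expectations and use $\E_\nu(\log f)_+\le H+1$. By \eqref{eq:slices},
\[
H-\E_\nu W\le3+\xi(H+1)+\frac{16}{\xi}\Big(4\Lambda K\big(I+\E_\nu|R|\big)+2\Big).
\]
By \eqref{eq:pigeon} and the choice of $J$, the term containing $\E_\nu|R|$ is at most $\xi(H+1)$. Since $\cost(R)\ge W$ and $K\le2^J\log n$, we get
\[
H-\E_\nu\cost(R)\le2\xi H+C_\xi(I+1)\log n .
\]
Running the argument with $\xi/2$ in place of $\xi$ finishes the proof.
\end{proof}

\section{Bounding the Dirichlet Form via Thinning -- Proof of Proposition~\ref{prop:fk}}\label{sec:fk}

Draw $S\sim\mu$, and let each of its vertices die at rate $1$, with no births. Let $R$ be the set of survivors at time $t$. Put $\varepsilon=e^{-t}$ and $\theta=1-\varepsilon$. The law of $R$ is
\[
m_t(R)=\sum_{S\supseteq R}\mu(S)\,\varepsilon^{|R|}\theta^{|S\setminus R|}.
\]
Given $R$, the set $S\setminus R$ follows the Hard-core model on $V\setminus N[R]$ with fugacity $\theta\lambda$.

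Let $g_t(R)=\E[g(S)\mid R]$. We use the notation of Appendix~\ref{app:bochner} for the measure $m=m_t$. In particular, $r_v(R)=m_t(R+v)/m_t(R)$ when $v$ is free in $R$. Define
\begin{gather*}
F_t=\sum_Rm_t(R)g_t(R)^2,\qquad\cE_t=\sum_{R,v}m_t(R+v)\big(D_vg_t(R)\big)^2,\\
\cD_t=\sum_{R,u,v}m_t(R+u+v)\big(D_uD_vg_t(R)\big)^2,
\end{gather*}
and let $\Xi_t=\Xi(Dg_t)$ be as in \eqref{eq:Xi}. Note that $F_0=\|g\|^2$ and $\cE_0=\cE(g)$, and that $F_t\to(\E_\mu g)^2$ as $t\to\infty$.

\begin{lemma}\label{lem:deriv}
We have $F_t'=-\cE_t$ and $\cE_t'=-\cE_t-\cD_t+2\Xi_t$.
\end{lemma}

\begin{proof}
Both $m_t$ and $m_tg_t$ solve the equation
\begin{equation}\label{eq:death}
\partial_t\pi(R)=\sum_{u\text{ free in }R}\pi(R+u)-|R|\,\pi(R).
\end{equation}
Hence $\partial_tg_t=\sum_ur_uD_ug_t$.

Suppose that $\pi>0$ solves \eqref{eq:death}, and that a function $w$ satisfies
\[
\partial_tw(R)=\sum_u\frac{\pi(R+u)}{\pi(R)}D_uw(R)+z(R).
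\]
Since $2wD_uw-D_u(w^2)=-(D_uw)^2$, we have
\begin{equation}\label{eq:gen}
\frac{d}{dt}\sum_R\pi w^2=-\sum_{R,u}\pi(R+u)(D_uw(R))^2+2\sum_R\pi wz .
\end{equation}
Taking $\pi=m_t$, $w=g_t$ and $z=0$ proves the first identity.

Now fix $v$ and work on the independent sets of $V\setminus N[v]$. There $\pi(R)=e^tm_t(R+v)$ solves \eqref{eq:death}. The function $w=D_vg_t$ satisfies the equation above with
\[
z(R)=\sum_{u\in V}\big(r_u(R+v)-r_u(R)\big)D_ug_t(R).
\]
Summing \eqref{eq:gen} over $v$ gives $(e^t\cE_t)'=e^t(-\cD_t+2\Xi_t)$, which is the second identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fk}]
Fix $t>0$ and $R$. For $u,v$ free in $R$, let $p_v=\Pr(v\in S\mid R)$, and let $\Cov(u,v)$ be the conditional covariance of the indicators of $u\in S$ and $v\in S$. The formula for $m_t$ gives
\[
r_v(R)=\frac\varepsilon\theta\,p_v,\qquad
r_v(R)\big(r_u(R+v)-r_u(R)\big)=\frac{\varepsilon^2}{\theta^2}\big(\Cov(u,v)-p_v\one\{u=v\}\big).
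\]
Let $\eta(\theta)=\min\{\eta,(1-2\sqrt{k\lambda\theta})^{-1}\}$ if $k\lambda\theta<1/4$, and $\eta(\theta)=\eta$ otherwise. By our hypothesis and Theorem~\ref{thm:csi}, we have $\Cov\preceq\eta(\theta)\,\mathrm{diag}(p)$. Therefore
\begin{equation}\label{eq:Xibound}
\Xi_t\le\kappa(t)\,\cE_t,\qquad\text{where }\kappa(t)=\big(\eta(\theta)-1\big)\varepsilon/\theta\ge0 .
\end{equation}
Since $d\theta=\varepsilon\,dt$, and $\eta(\theta)-1=O(\sqrt\theta)$ near zero, the quantity
\[
\Lambda=\exp\int_0^\infty\kappa(t)\,dt=\exp\int_0^1\frac{\eta(\theta)-1}{\theta}\,d\theta
\]
is finite. It depends only on $k,\lambda,\eta$.

\medskip
(a) By Lemma~\ref{lem:deriv} and \eqref{eq:Xibound}, $\cE_t'\le(2\kappa(t)-1)\cE_t$. So $\cE_t\le\Lambda^2e^{-t}\cE(g)$, and
\[
\Var_\mu(g)=\int_0^\infty\cE_t\,dt\le\Lambda^2\cE(g).
\]

(b) We may assume $g\ne0$, so that $F_t\ge(\E_\mu g)^2>0$. By \eqref{eq:ibp}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:bochner},
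\[
\cE_t^2=\Big(\sum_Rm_t\,g_t\,\dv Dg_t\Big)^2\le F_t\,(\cE_t+\cD_t-\Xi_t).
\]
With Lemma~\ref{lem:deriv} and \eqref{eq:Xibound}, this gives
\[
\Big(\frac{\cE_t}{F_t}\Big)'=\frac{-\cE_t-\cD_t+2\Xi_t}{F_t}+\frac{\cE_t^2}{F_t^2}\le\frac{\Xi_t}{F_t}\le\kappa(t)\frac{\cE_t}{F_t}.
\]
Hence $-(\log F_t)'=\cE_t/F_t\le\Lambda\,\cE(g)/\|g\|^2$ for all $t$, and so
\begin{equation}\label{eq:lower}
F_t\ge\|g\|^2\exp\big(-\Lambda t\,\cE(g)/\|g\|^2\big).
\end{equation}

For an upper bound on $F_t$, take $t=2K$. Then $\varepsilon\le n^{-2}$, so $\theta^{-n}\le2$. By Cauchy--Schwarz, $g_t(R)^2\le\E[g^2\mid R]\,\Pr(S\in\cB\mid R)$. Also,
\[
\Pr(S\in\cB\mid R)\le\theta^{-n}\mu(\cB)\,e^{\cost(R)} .
\]
For $R\subseteq S\in\cB$ we have $\cost(R)\le h+K|R|$. It follows that
\[
F_t\le2\mu(\cB)\sum_{S\in\cB}\mu(S)g(S)^2\sum_{R\subseteq S}e^{-2K|R|}e^{h+K|R|}\le e^{h+2}\mu(\cB)\,\|g\|^2 .
\]
Comparing this with \eqref{eq:lower} proves (b).
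\end{proof}

\section{Proof of Theorem~\ref{thm:csi} -- Complete Spectral Independence}\label{sec:csi}

Fix $y\in[0,\lambda]^V$. After deleting the vertices with $y_v=0$, we may assume that $y>0$. In this section $\E$ refers to $m=\mu^y$. We write $w\to v$ for an arc of an orientation with out-degrees at most $k$. For each $w$,
\begin{equation}\label{eq:out}
\sum_{v:\,w\to v}\frac{y_v}{1+y_v}\le\gamma .
\end{equation}

Here $r_v=y_v\chi_v$, where $\chi_v$ is the indicator that $v$ is free. Also, $r_u(S+v)-r_u(S)$ equals $-r_u(S)$ for $u\in N[v]$, and is zero otherwise. So Lemma~\ref{lem:bochner} reads
\begin{equation}\label{eq:hcb}
\E(\dv a)^2=\sum_vy_v(1+y_v)\E a_v^2+\sum_{u\sim v}y_uy_v\E[a_ua_v]+\sum_{S,u,v}m(S+u+v)\,D_ua_v\,D_va_u ,
\end{equation}
where the sums are over ordered pairs.

Take $a=Df$ for an arbitrary function $f$, and let $a_v^+,a_v^-\ge0$ be the positive and negative parts of $a_v$. Call the first sum in \eqref{eq:hcb} $\Sigma$ and the last one $\cD$. The terms of $\cD$ are the non-negative numbers $m(S+u+v)(D_uD_vf)^2$. Write the middle sum as $X^+-X^-$, where
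\[
X^+=\sum_{u\sim v}y_uy_v\E[a_u^+a_v^++a_u^-a_v^-],\qquad
X^-=2\sum_vy_v\E[a_v^+b_v^-+a_v^-b_v^+],\qquad b_v^\pm=\sum_{w\to v}y_wa_w^\pm .
\]
Since $a_v$ vanishes unless $v$ is free, the AM--GM inequality gives
\begin{equation}\label{eq:amgm}
X^-\le\sqrt\gamma\,\Sigma+\frac1{\sqrt\gamma}\sum_v\frac{y_v}{1+y_v}\,\E\big[\chi_v\big((b_v^+)^2+(b_v^-)^2\big)\big].
\end{equation}

The sum $b_v^\pm$ may have arbitrarily many terms, but it is counted only when $v$ is free. To use this, let $a^{\pm,v}$ be the field that agrees with $a^\pm$ on the in-neighbours of $v$ and is zero elsewhere. When $v$ is free, none of its in-neighbours is occupied, so $\dv a^{\pm,v}=-b_v^\pm$. Therefore
\[
\E\big[\chi_v\big((b_v^+)^2+(b_v^-)^2\big)\big]\le\E(\dv a^{+,v})^2+\E(\dv a^{-,v})^2 .
\]

Expand the right-hand side by \eqref{eq:hcb}. For real $x,x'$ we have $(x^+-x'^+)^2+(x^--x'^-)^2\le(x-x')^2$. With Cauchy--Schwarz, this gives
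\[
D_ua_w^+\,D_wa_u^++D_ua_w^-\,D_wa_u^-\le(D_uD_wf)^2 .
\]
So the right-hand side is at most the sum of those terms of $\Sigma+X^++\cD$ whose vertex indices are all in-neighbours of $v$. These terms are non-negative. By \eqref{eq:out}, each of them receives total weight at most $\gamma$ in the sum over $v$ in \eqref{eq:amgm}. Hence $X^-\le\sqrt\gamma\,\Sigma+\sqrt\gamma\,(\Sigma+X^++\cD)$, and
\[
\E(\dv Df)^2=\Sigma+X^++\cD-X^-\ge(1-2\sqrt\gamma)\,\Sigma\ge(1-2\sqrt\gamma)\sum_vy_v\E(D_vf)^2 .
\]

By \eqref{eq:ibp}, the operator $f\mapsto\dv Df$ is self-adjoint and has quadratic form $\sum_vy_v\E(D_vf)^2$. Its kernel consists of the constants. The last inequality, applied to eigenfunctions, shows that every non-zero eigenvalue is at least $1-2\sqrt\gamma$. Thus
\[
(1-2\sqrt\gamma)\,\Var(f)\le\sum_vy_v\E(D_vf)^2\qquad\text{for all }f .
\]
For $f(S)=\sum_{v\in S}c_v$, the right-hand side equals $\sum_vc_v^2\,\mu^y(v\in S)$. This is the inequality of Definition~\ref{def:csi}. \qed

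\appendix

\section{A Bochner Identity}\label{app:bochner}

Let $m$ be a strictly positive measure on $\Omega$. Put $r_v(S)=m(S+v)/m(S)$ if $v$ is free in $S$, and $r_v(S)=0$ otherwise. A sum containing $S+v$ runs over the $v$ that are free in $S$. A sum containing $m(S+u+v)$ runs over ordered pairs of distinct, non-adjacent free vertices.

A \emph{field} is a family $a=(a_v)_{v\in V}$ of functions on $\Omega$ such that $a_v(S)=0$ unless $v$ is free in $S$. An example is $Df=(D_vf)_{v\in V}$. Define
\begin{align}
\dv a(S)&=\sum_{v\in S}a_v(S-v)-\sum_vr_v(S)a_v(S),\nonumber\\
\Xi(a)&=\sum_Sm(S)\sum_{u,v}r_v(S)\big(r_u(S+v)-r_u(S)\big)a_u(S)a_v(S).\label{eq:Xi}
\end{align}
Re-indexing the first sum in $\dv a$ shows that, for every function $\varphi$,
\begin{equation}\label{eq:ibp}
\sum_Sm(S)\,\varphi(S)\dv a(S)=\sum_{S,v}m(S+v)\,a_v(S)\,D_v\varphi(S).
\end{equation}

\begin{lemma}\label{lem:bochner}
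For every field $a$,
\[
\sum_Sm(S)(\dv a(S))^2=\sum_{S,v}m(S+v)a_v(S)^2+\sum_{S,u,v}m(S+u+v)\,D_ua_v(S)\,D_va_u(S)-\Xi(a).
\]
\end{lemma}

\begin{proof}
Let $\dv^v$ be the divergence for the measure $S\mapsto m(S+v)$ on the independent sets of $V\setminus N[v]$. Its ratios are $r_u(S+v)$. Let $D_va$ be the field $(D_va_u)_{u\notin N[v]}$ on that graph. If $v$ is free in $S$, subtracting $\dv a(S)$ from $\dv a(S+v)$ gives
\[
D_v\dv a(S)=a_v(S)+\dv^v(D_va)(S)-\sum_{u\in V}\big(r_u(S+v)-r_u(S)\big)a_u(S).
\]
Substitute this into \eqref{eq:ibp} with $\varphi=\dv a$. Then apply \eqref{eq:ibp} for $\dv^v$, with $\varphi=a_v$, to the middle term.
\end{proof}

\section{From Continuous to Discrete Time}

\begin{lemma}\label{lem:discrete}
Suppose that $\Var_\mu(g)\le C\cE(g)$ for all $g$. Suppose also that $H(T)=O(\log n)$ from every initial state, for some $T=O(\log^2n)$. Then $\Tmix=O(nT+n\log n)$.
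\end{lemma}

\begin{proof}
Fix an initial state $x$. Then $\nu_T=\E\,P^N(x,\cdot)$, where $N$ is Poisson with mean $(1+\lambda)nT$. The average relative entropy of the components of a mixture exceeds that of the mixture by at most the Shannon entropy of the mixing variable. The entropy of $N$ is $O(\log n)$, so $\E\,H(P^N(x,\cdot))=O(\log n)$.

Let $M=\lceil2\E N\rceil$. The sequence $H(P^j(x,\cdot))$ is non-increasing, and $\Pr(N\le M)\ge1/2$. So $\nu=P^M(x,\cdot)$ has relative entropy $h=O(\log n)$.

By Markov's inequality, the set where $\log(\nu/\mu)>20(h+1)$ has $\nu$-measure at most $1/20$. Conditioning $\nu$ on the complement gives a distribution $\nu'$ whose density is at most $2e^{20(h+1)}=n^{O(1)}$.

The matrix $P$ is an average of orthogonal projections in $L^2(\mu)$, so its spectrum is non-negative. Its spectral gap is at least $1/(C(1+\lambda)n)$. Hence $\|\nu'P^j-\mu\|_{\rm TV}\le1/10$ for some $j=O(n\log n)$. After $M+j$ steps, the total variation distance from $\mu$ is at most $1/20+1/10<1/(2e)$.
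\end{proof}

\end{document}
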